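\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=27mm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}
\newcommand{\proof}{{\sc Proof.} \quad}
\newcommand{\qed}{\hfill$\Box$ \vskip.2cm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\bom}{\overline{\Omega}}
\newcommand{\pO}{\partial\Omega}
\newcommand{\na}{\nabla}
\newcommand{\Del}{\Delta}
\newcommand{\del}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\vp}{\varphi}
\newcommand{\io}{\int_\Omega}
\newcommand{\ou}{\overline{u}}
\newcommand{\ov}{\overline{v}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\abs}{\\[5pt]}
\allowdisplaybreaks

\begin{document}
\title{Kuznetsov and Westervelt type equations with $W^{1,p}$-small data:\\
A short semigroup approach to global smoothness and decay}
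\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
This note is concerned with the Dirichlet problem for
\[
  h(u,u_t)u_{tt}=\Del u_t+a\Del u+f(u,u_t,\na u,\na u_t)
\]
in a bounded smooth domain $\Om\subset\R^n$, where $n\ge1$ and $a>0$, where $h(0,0)>0$, and where $f$ vanishes
at the origin together with its gradient. Boudjeriou and Winkler have recently shown that regular initial data which are
small in $W^{1,r}\times W^{1,p}$ give rise to global classical solutions that decay exponentially.\abs
We give a short proof of their theorem. It consists of one fixed point argument on the entire time axis,
built on estimates for the heat semigroup, and it needs neither energy functionals nor a theory of local existence
and extensibility. It also relaxes the conditions on $p$ and admits every $r\ge p$.
\end{abstract}

\section{Introduction}
Sound waves of finite amplitude in viscous fluids are commonly described by the equations of Kuznetsov and of
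Westervelt (\cite{HB}). Under homogeneous Dirichlet conditions, both lead to problems of the form
\begin{equation}\label{0}
  \left\{\begin{array}{ll}
  h(u,u_t)u_{tt}=\Del u_t+a\Del u+f(u,u_t,\na u,\na u_t), \qquad & x\in\Om,\ t>0,\\[1mm]
  u=0, & x\in\pO,\ t>0,\\[1mm]
  u(x,0)=u_0(x),\quad u_t(x,0)=u_{0t}(x), & x\in\Om,
  \end{array}\right.
\end{equation}
with affine $h$, and with $f$ being a multiple of $\na u\cdot\na u_t$ in the former case and of $u_t^2$ in the latter.\abs
Global solutions near equilibrium have been obtained by energy methods (\cite{MU}, \cite{KL}) and by means of
maximal $L^p$ regularity (\cite{MW1}, \cite{MW2}), in each case for data which are small in Sobolev spaces of
at least second order. Boudjeriou and Winkler (\cite{BW}) discovered that smallness of first-order derivatives is
sufficient. Their proof starts from a local solution and two extensibility criteria. It then couples a low-order energy
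to the evolution of $\io|\na(u_t+au)|^p$ and of $\io|\na u|^r$, which requires a family of weighted
interpolation inequalities and a boundary estimate involving curvature.\abs
{\bf Objectives and main results.} \quad
Our purpose is to reach the same conclusion by a direct perturbation argument. The hypotheses on the nonlinearities
are those of \cite{BW}: For some $\iota\in(0,1)$,
\begin{equation}\label{hf}
  h\in C^{1+\iota}_{loc}(\R^2),\quad h(0,0)>0,\qquad
  f\in C^{1+\iota}_{loc}(\R^{2n+2}),\quad f(0)=0,\quad \na f(0)=0,
\end{equation}
and there is $\lam>1$ such that to each $M>0$ there corresponds $K_f(M)>0$ with
\begin{equation}\label{f1}
  |f(\xi,\sigma,X,Y)|\le K_f(M)\,(1+|X|+|Y|)^\lam
  \qquad\mbox{whenever } |\xi|+|\sigma|\le M.
\end{equation}
Writing $\|\cdot\|_k$ for the norm in $L^k(\Om)$, we shall prove the following.

\begin{theo}\label{main}
  Let $n\ge1$, let $\Om\subset\R^n$ be a bounded domain with smooth boundary, let $a>0$, and assume (\ref{hf}) and
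  (\ref{f1}). Then for each $p\ge2$ with $p>n\lam$ there exist positive constants $\eps_0,\beta$ and $\Gamma$ with the
  following property. If
  \begin{equation}\label{init}
    u_0\in C^2(\bom)\quad\mbox{and}\quad u_{0t}\in\bigcup_{\theta>0}C^{1+\theta}(\bom)
    \quad\mbox{vanish on }\pO,
  \end{equation}
  and if
  \begin{equation}\label{eps}
    \eps:=\|\na u_0\|_p+\|\na u_{0t}\|_p
  \end{equation}
  satisfies $\eps\le\eps_0$, then (\ref{0}) has a global classical solution $u$ such that both $u$ and $u_t$ belong to
  \[
    C^0([0,\infty);C^1(\bom))\cap C^{2,1}(\bom\times(0,\infty)),
  \]
  that $h(u,u_t)\ge\frac1\Gamma$ in $\bom\times[0,\infty)$, and that for all $r\in[p,\infty]$ and $t>0$,
  \begin{equation}\label{decay}
    \|u(\cdot,t)\|_{W^{1,r}(\Om)}+\|u_t(\cdot,t)\|_{W^{1,p}(\Om)}
    \le\Gamma\cdot\big(\|\na u_0\|_r+\|\na u_{0t}\|_p\big)\,e^{-\beta t}.
  \end{equation}
\end{theo}
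{\bf Remark.} \quad
This contains \cite[Theorem 1.1]{BW}. There it is assumed that $p>n\max\{\lam,2\}$ and $p\ge2\max\{\lam,2\}$, that
$r\ge p$ is finite and obeys some further restrictions, and that $\io|\na u_0|^r\le\eta$ and $\io|\na u_{0t}|^p\le\eta$.
The conclusion is as above, with a fixed multiple of $e^{-\beta t}$ on the right of (\ref{decay}). To recover it,
choose $\eta\in(0,1]$ such that $|\Om|^{\frac1p-\frac1r}\eta^{\frac1r}+\eta^{\frac1p}\le\eps_0$. Then $\eps\le\eps_0$
by H\"older's inequality, and the right-hand side of (\ref{decay}) is at most $2\Gamma e^{-\beta t}$.\abs
{\bf Main ideas.} \quad
We may and will assume that $h(0,0)=1$, because with $h_0:=h(0,0)$, the function $u(x,h_0t)$ solves (\ref{0}) for the
ingredients $ah_0$, $\frac{1}{h_0}h(\xi,\frac{\sigma}{h_0})$ and $h_0f(\xi,\frac{\sigma}{h_0},X,\frac{Y}{h_0})$.
As in \cite{BW} we substitute $v:=u_t+au$ and $v_0:=u_{0t}+au_0$, which turns the equation in (\ref{0}) into
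\begin{equation}\label{sys}
  u_t=v-au,\qquad v_t=\Del v+au_t+F,\qquad\mbox{where}\quad F=\Big(\frac1h-1\Big)\Del v+\frac fh .
\end{equation}
A bound for $(u,v)$ in $W^{1,p}$ controls $f$ in $L^q$ with $q:=\frac p\lam$, and it controls the coefficient $\frac1h-1$ in $W^{1,p}$.
We therefore measure $F$ in a norm which is weaker than that of $L^q$ and which tolerates multiplication by $W^{1,p}$ functions.
Both requirements are met by
\[
  |F|_m:=\sup_{\tau>0}\tau^{\frac n2(\frac1q-\frac1m)}\|e^{\tau\Del}F\|_m,\qquad m\in\{p,\infty\}
\]
(Section \ref{s2}). In this norm, a one-line integral estimate shows that the solution of the heat equation has a Laplacian
which is as good as the forcing (Section \ref{s3}). Hence all of $F$ can be treated as a perturbation. The choice $m=p$ yields
smallness and decay, while the same computation for $m=\infty$ yields a possibly large bound in $C^{1+\theta}$, and
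thereby compactness. This produces a global solution in one step (Section \ref{s4}), and the linear Schauder theorem, applied
once to $tv$, shows that it is classical (Section \ref{s5}).\abs
The tools have well-known origins. The above norms are of Besov type, and estimate (\ref{y2}) below is an instance of the maximal
regularity found by Da Prato and Grisvard (\cite{DG}), in a time-weighted form as in \cite{Ang} and \cite{Lun}; such weights
go back at least to \cite{FK}. The spectral computation in Lemma \ref{spec} and the perturbation in exponentially
weighted spaces follow Meyer and Wilke (\cite{MW1}). Freezing $v$ and recovering $u$ from an ODE is also the starting point of the local
theory in \cite{BW}. Related abstract stability theorems in time-weighted spaces (\cite{MSW}) presuppose quantitative Lipschitz
estimates for the nonlinearity, whereas (\ref{f1}) leaves the growth of $\na f$ unrestricted. Apart from the Schauder--Tychonoff theorem,
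we only import classical facts on linear equations, and these are stated where they are needed.

\section{Some functional inequalities}\label{s2}
From now on the assumptions of Theorem \ref{main} on $\Om,a,h,f$ and $p$ are in force, so that $q=\frac p\lam\in(n,p)$.
We fix data satisfying (\ref{init}), and pick $\theta\in(0,1-\frac nq)$ such that $v_0\in C^{1+\theta}(\bom)$.
Let $C^1_0(\bom)$ consist of the functions in $C^1(\bom)$ that vanish on $\pO$. The index $m$ always ranges over $\{p,\infty\}$, and we put
\begin{gather*}
  V_p:=W_0^{1,p}(\Om),\quad\kappa_p:=\frac12,\qquad\qquad
  V_\infty:=C^{1+\theta}(\bom)\cap C_0^1(\bom),\quad\kappa_\infty:=\frac{1+\theta}2,\\
  \gamma_m:=\frac n2\Big(\frac1q-\frac1m\Big)\in\Big(0,\frac12\Big),\qquad\qquad
  \alpha_m:=1-\kappa_m-\gamma_m\in\Big(0,\frac12\Big).
\end{gather*}
Since $\eps_0$ must not depend on $\theta$, we distinguish two types of generic constants: Those named $C$ or $C_p$ depend only
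on $\Om,p,\lam,a,h$ and $f$, while those named $C_\infty$ may in addition depend on $\theta$.\abs
The Dirichlet heat semigroup $(e^{t\Del})_{t\ge0}$ acts on
$W^{-1,p}(\Om)=\{\na\cdot\Psi\ |\ \Psi\in L^p(\Om;\R^n)\}\supset L^p(\Om)$ and commutes with $\Del$ on $V_p$.
We recall its standard smoothing properties.

\begin{lem}\label{heat}
  There exists $\omega=\omega(\Om)>0$ such that for all $t>0$ and $1\le k\le m$,
  \begin{gather}
    \|e^{t\Del}\vp\|_m\le Ct^{-\frac n2(\frac1k-\frac1m)}e^{-\omega t}\|\vp\|_k,\label{e1}\\
    \|\na e^{t\Del}\vp\|_m\le Ct^{-\frac12}e^{-\omega t}\|\vp\|_m,\qquad
    \|e^{t\Del}\na\cdot\Psi\|_m\le Ct^{-\frac12}e^{-\omega t}\|\Psi\|_m,\label{e2}\\
    \|e^{t\Del}\vp\|_{V_m}\le C_me^{-\omega t}\|\vp\|_{V_m},\qquad
    \|e^{t\Del}\vp\|_{V_m}\le C_mt^{-\kappa_m}e^{-\omega t}\|\vp\|_m,\label{e3}\\
    \|\Del e^{t\Del}\vp\|_m\le C_mt^{\kappa_m-1}e^{-\omega t}\|\vp\|_{V_m},\label{e4}
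  \end{gather}
  whenever $\vp$ and $\Psi$ belong to the spaces indicated on the right.
\end{lem}
Any positive $\omega$ below the first Dirichlet eigenvalue is admissible here. The bounds (\ref{e1}) and (\ref{e2}) come from the Gaussian
estimates for the symmetric Green function and its gradient (\cite[Section IV.16]{LSU}). The bounds (\ref{e3}) and (\ref{e4}) are the usual
estimates for analytic semigroups, because $V_m$ is an interpolation space of order $\kappa_m$ between $L^m(\Om)$ and the domain of
the Dirichlet Laplacian (\cite{See} for $m=p$, and \cite[Sections 2.2 and 3.1]{Lun} for $m=\infty$).\abs
For $F\in W^{-1,p}(\Om)$ we now define
\[
  |F|_m:=\sup_{\tau>0}\tau^{\gamma_m}\|e^{\tau\Del}F\|_m\in[0,\infty].
\]
Writing $e^{t\Del}F=e^{\frac t2\Del}e^{\frac t2\Del}F$ and $\Del e^{\frac t2\Del}=e^{\frac t4\Del}\na\cdot\na e^{\frac t4\Del}$,
we read off from (\ref{e1})--(\ref{e3}) that
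\begin{equation}\label{emb}
  |F|_\infty\le C|F|_p,\qquad\mbox{and that}\qquad |F|_m\le C\|F\|_q\quad\mbox{if } F\in L^p(\Om),
\end{equation}
and that for all $t>0$,
\begin{align}
  \|\na e^{t\Del}F\|_m&\le Ct^{-\frac12-\gamma_m}e^{-\frac\omega2t}|F|_m,\label{g1}\\
  \|\Del e^{t\Del}F\|_m&\le Ct^{-1-\gamma_m}e^{-\frac\omega2t}|F|_m,\label{g2}\\
  \|e^{t\Del}F\|_{V_m}&\le C_mt^{\alpha_m-1}e^{-\frac\omega2t}|F|_m.\label{g3}
\end{align}
The quasilinear part of (\ref{sys}) will be handled entirely by the second of the next two inequalities.

\begin{lem}\label{mult}
  For all $\vp\in C_0^1(\bom)$ and $b\in C_0^1(\bom)$,
  \begin{equation}\label{m1}
    \|\na\vp\|_\infty\le C|\Del\vp|_p\qquad\mbox{and}\qquad |b\Del\vp|_m\le C\|\na b\|_p\,|\Del\vp|_m .
  \end{equation}
\end{lem}
\proof
  For $\tau>0$ let $\psi:=\vp-e^{\tau\Del}\vp=-\int_0^\tau e^{s\Del}\Del\vp\,ds$. Since $\gamma_m<\frac12$, (\ref{g1}) gives
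  \begin{equation}\label{psi}
    \|\na\psi\|_m\le C|\Del\vp|_m\int_0^\tau s^{-\frac12-\gamma_m}e^{-\frac\omega2s}ds
    \le C\min\big\{1,\tau^{\frac12-\gamma_m}\big\}\,|\Del\vp|_m .
  \end{equation}
  The first claim follows from (\ref{emb}) on taking $m=\infty$ and $\tau\to\infty$. For the second, we decompose
  \[
    b\Del\vp=b\,e^{\tau\Del}\Del\vp+\na\cdot(b\na\psi)-\na b\cdot\na\psi
  \]
  and apply $e^{\tau\Del}$. To the three summands we apply (\ref{e1}) with $k=m$, (\ref{e2}), and (\ref{e1}) with
  $\frac1k=\frac1p+\frac1m\le1$, respectively. This shows that
  \[
    \|e^{\tau\Del}(b\Del\vp)\|_m\le C\|b\|_\infty\tau^{-\gamma_m}|\Del\vp|_m
    +C\Big\{\tau^{-\frac12}\|b\|_\infty+\tau^{-\frac n{2p}}e^{-\omega\tau}\|\na b\|_p\Big\}\|\na\psi\|_m .
  \]
  As $p>n$, we have $\|b\|_\infty\le C\|\na b\|_p$ and $\tau^{-\frac n{2p}}e^{-\omega\tau}\le C\tau^{-\frac12}$.
  By (\ref{psi}), the right-hand side is thus at most $C\tau^{-\gamma_m}\|\na b\|_p|\Del\vp|_m$.
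\qed

\section{A linear problem featuring exponential decay}\label{s3}
This section studies (\ref{sys}) for prescribed $F$. The decay rate is determined by the operator
\[
  \A(u,z):=(z-au,\ \Del z+az-a^2u)
\]
in $L^p(\Om)\times L^p(\Om)$, with domain $L^p(\Om)\times(W^{2,p}(\Om)\cap W_0^{1,p}(\Om))$.

\begin{lem}\label{spec}
  The operator $\A$ generates a semigroup satisfying $\|e^{t\A}\|\le Ce^{-\omega_1t}$ for all $t\ge0$, with some
  $\omega_1=\omega_1(\Om,p,a)>0$.
\end{lem}
\proof
  Being a bounded perturbation of $(u,z)\mapsto(0,\Del z)$, the operator $\A$ generates an analytic semigroup. For such semigroups the
  growth bound equals the spectral bound (\cite[Corollary IV.3.12]{EN}), and the spectrum is a closed subset of a sector opening to the left.
  So it suffices to show that each $\zeta\in\mathbb{C}$ with ${\rm Re}\,\zeta\ge0$ lies in the resolvent set.
  The equation $(\zeta-\A)(u,z)=(\vp,\psi)$ is equivalent to
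  \[
    u=\frac{z+\vp}{\zeta+a},\qquad \Big(\frac{\zeta^2}{\zeta+a}-\Del\Big)z=\psi-\frac{a^2\vp}{\zeta+a}.
  \]
  This is uniquely solvable unless $\zeta^2+\mu\zeta+a\mu=0$ for some Dirichlet eigenvalue $\mu>0$ of $-\Del$.
  Both roots of this polynomial, however, have negative real part.
\qed
We fix $\beta:=\frac14\min\{\omega,\omega_1,a\}$, and for functions $F:(0,\infty)\to W^{-1,p}(\Om)$ we let
\[
  [F]_m:=\sup_{t>0}\frac{|F(t)|_m}{(1+t^{-\alpha_m})\,e^{-\beta t}} .
\]
The essential point in the next lemma is that the last constant in (\ref{y2}) does not depend on $\theta$.

\begin{lem}\label{duh}
  Let $F\in C^0([0,\infty);W^{-1,p}(\Om))$ satisfy $[F]_m<\infty$, and let
  \begin{equation}\label{y}
    y(t):=e^{t\Del}v_0+\int_0^te^{(t-s)\Del}F(s)\,ds,\qquad t\ge0.
  \end{equation}
  Then
  \begin{gather}
    \|y(t)\|_{V_m}\le C_m\big(\|v_0\|_{V_m}+[F]_m\big)e^{-\beta t}\qquad\mbox{for all } t\ge0,\label{y1}\\
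    [\Del y]_m\le C_m\|v_0\|_{V_m}+C[F]_m,\label{y2}
  \end{gather}
  and if $m=\infty$, then moreover
  \begin{equation}\label{y3}
    \|\na y(t+\tau)-\na y(t)\|_\infty\le C_\infty\big(\|v_0\|_{V_\infty}+[F]_\infty\big)\tau^{\frac\theta2}
    \qquad\mbox{for all $t\ge0$ and }\tau\in(0,1].
  \end{equation}
\end{lem}
\proof
  We drop the index of $\alpha,\gamma$ and $\kappa$. As $\frac\omega2\ge2\beta$, (\ref{y1}) follows from (\ref{e3}), (\ref{g3}) and
  \[
    \int_0^t(t-s)^{\alpha-1}e^{-\beta(t-s)}(1+s^{-\alpha})\,ds
    \le\int_0^\infty s^{\alpha-1}e^{-\beta s}ds+\int_0^1(1-s)^{\alpha-1}s^{-\alpha}ds<\infty.
  \]
  Next, for $t>0$ and $\tau>0$ we infer from (\ref{e4}) and (\ref{g2}) that
  \[
    \|e^{\tau\Del}\Del y(t)\|_m\le C_m(t+\tau)^{-\alpha-\gamma}e^{-\beta t}\|v_0\|_{V_m}
    +C[F]_m\,e^{-\beta t}\int_0^t(t-s+\tau)^{-1-\gamma}(1+s^{-\alpha})\,ds .
  \]
  Here $(t+\tau)^{-\alpha-\gamma}\le t^{-\alpha}\tau^{-\gamma}$. Splitting the integral at $\frac t2$ and using that $\alpha<\frac12$,
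  we bound it by
  \[
    \frac2t\,\tau^{-\gamma}\int_0^{\frac t2}(1+s^{-\alpha})\,ds+(1+2t^{-\alpha})\int_0^\infty(s+\tau)^{-1-\gamma}ds
    \le\Big(3+\frac2\gamma\Big)\tau^{-\gamma}(1+t^{-\alpha}).
  \]
  This proves (\ref{y2}), because $\gamma$ is independent of $\theta$. Finally,
  \[
    y(t+\tau)-y(t)=\int_0^\tau e^{\frac s2\Del}\Del e^{\frac s2\Del}y(t)\,ds+\int_0^\tau e^{(\tau-s)\Del}F(t+s)\,ds,
  \]
  so that if $m=\infty$ and $\tau\le1$, then by (\ref{e2}), (\ref{e4}) and (\ref{g1}) the left-hand side of (\ref{y3}) is at most
  \[
    C_\infty\|y(t)\|_{V_\infty}\int_0^\tau s^{\kappa-\frac32}ds+C[F]_\infty\int_0^\tau(\tau-s)^{-\frac12-\gamma}s^{-\alpha}ds .
  \]
  Both integrals are multiples of $\tau^{\frac\theta2}$, since $\kappa-\frac12=\frac12-\gamma-\alpha=\frac\theta2$.
  Together with (\ref{y1}) this yields (\ref{y3}).
\qed
To include the summand $au_t$ from (\ref{sys}), given $F\in C^0([0,\infty);W^{-1,p}(\Om))$ we take $y$ from (\ref{y}) and set
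\begin{equation}\label{L}
  (u,z)(t):=e^{t\A}(u_0,0)+\int_0^te^{(t-s)\A}\big(y(s),ay(s)\big)\,ds\qquad\mbox{and}\qquad L(F):=v:=y+z.
\end{equation}
By (\ref{e2}), for each $T>0$ the map $F\mapsto y$, and hence also $L$, is continuous from $C^0([0,T];W^{-1,p}(\Om))$ to $C^0([0,T];L^p(\Om))$.
The pair $(u,z)$ is the mild solution of $u_t=v-au$, $z_t=\Del z+a(v-au)$, and therefore
\begin{equation}\label{mild}
  u_t=v-au,\quad u(0)=u_0,\qquad v(t)=e^{t\Del}v_0+\int_0^te^{(t-s)\Del}\big\{F(s)+au_t(s)\big\}\,ds .
\end{equation}
With $\eps$ as in (\ref{eps}) and with the abbreviation
\[
  N(v):=\sup_{t\ge0}e^{\beta t}\|\na v(t)\|_p+[\Del v]_p,
\]
our linear theory can be summarized as follows.

\begin{lem}\label{lin}
  If $F\in C^0([0,\infty);W^{-1,p}(\Om))$ is such that $[F]_p$ and $[F]_\infty$ are finite, then $v=L(F)$ satisfies
  \begin{gather}
    N(v)\le C\big(\eps+[F]_p\big),\label{l1}\\
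    [\Del v]_\infty\le C_\infty\|v_0\|_{V_\infty}+C\big(\eps+[F]_p+[F]_\infty\big),\label{l2}
  \end{gather}
  and for all $t\ge0$ and $\tau\in(0,1]$,
  \begin{equation}\label{l3}
    \|v(t)\|_{V_\infty}+\tau^{-\frac\theta2}\|\na v(t+\tau)-\na v(t)\|_\infty
    \le C_\infty\big(\|v_0\|_{V_\infty}+\eps+[F]_p+[F]_\infty\big).
  \end{equation}
\end{lem}
\proof
  By (\ref{y1}), $\|y(t)\|_p\le C(\eps+[F]_p)e^{-\beta t}$. Since $\beta<\omega_1$, Lemma \ref{spec} and (\ref{L}) imply a bound of the
  same form for $u$ and $z$, and hence for $u_t=y+z-au$. By (\ref{emb}) we thus have $[au_t]_m\le C(\eps+[F]_p)$ for both values of $m$.
  According to (\ref{mild}), it remains to apply Lemma \ref{duh} with $F+au_t$ in place of $F$.
\qed

\section{A global fixed point}\label{s4}
We work in the Fr\'echet space $\X:=C^0([0,\infty);C_0^1(\bom))$, with convergence locally uniform in time. For $\ov\in\X$ we let
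\begin{equation}\label{ubar}
  \ou(t):=e^{-at}u_0+\int_0^te^{-a(t-s)}\ov(s)\,ds,\qquad\mbox{so that}\quad \ou_t=\ov-a\ou,
\end{equation}
and provided that $h(\ou,\ou_t)>0$, we put
\[
  b:=\frac1{h(\ou,\ou_t)}-1,\qquad g:=\frac{f(\ou,\ou_t,\na\ou,\na\ou_t)}{h(\ou,\ou_t)},\qquad F(\ov):=b\Del\ov+g .
\]
Then $b\in\X$, because $h(0,0)=1$, and $F(\ov)=\na\cdot(b\na\ov)-\na b\cdot\na\ov+g$ belongs to $C^0([0,\infty);W^{-1,p}(\Om))$.
Superlinearity of the problem enters through the exponent $\nu:=\min\{1+\iota,\lam\}\in(1,2)$.

\begin{lem}\label{nonlin}
  There exists $\del_0\in(0,1]$, independent of the data and of $\theta$, such that if $\eps\le\del\le\del_0$ and $\ov\in\X$ satisfies
  $N(\ov)\le\del$, then
  \begin{equation}\label{n1}
    \frac12\le h(\ou,\ou_t)\le2\quad\mbox{and}\quad
    \|\ou(t)\|_{W^{1,p}(\Om)}+\|\ou_t(t)\|_{W^{1,p}(\Om)}\le C\del e^{-\beta t}\qquad\mbox{for all } t\ge0,
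  \end{equation}
  and
  \begin{equation}\label{n2}
    [F(\ov)]_m\le C\del\,[\Del\ov]_m+C\del^\nu .
  \end{equation}
\end{lem}
\proof
  The second part of (\ref{n1}) is immediate from (\ref{ubar}), since $\beta<a$. As $p>n$, it implies that $|\ou|+|\ou_t|\le C\del$.
  For small $\del_0$ we thus have $|\ou|+|\ou_t|\le1$ and $\frac12\le h(\ou,\ou_t)\le2$. The chain rule then gives
  $\|\na b(t)\|_p\le C\del$, so that $[b\Del\ov]_m\le C\del[\Del\ov]_m$ by Lemma \ref{mult}.\abs
  Let $Z:=(\ou,\ou_t,\na\ou,\na\ou_t)$. By (\ref{hf}) we have $|f(Z)|\le C|Z|^\nu$ where $|Z|\le1$, and by (\ref{f1}) we have
  $|f(Z)|\le C|Z|^\lam$ elsewhere. Since $q\nu\le q\lam=p$, it follows that
  \[
    \|g(t)\|_q\le C\|Z(t)\|_p^\nu+C\|Z(t)\|_p^\lam\le C\del^\nu e^{-\beta t}.
  \]
  Hence $[g]_m\le C\del^\nu$ by (\ref{emb}).
\qed
The linear and the nonlinear estimates now fit together.

\begin{lem}\label{fix}
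  There exist $\eps_0>0$ and $c_1\ge1$, independent of the data and of $\theta$, such that if $\eps\le\eps_0$, then
  $\del:=2c_1\eps\le\del_0$, and there is $v\in\X$ with $N(v)\le\del$ and $v=L(F(v))$. This function is bounded in
  $C^{1+\theta}(\bom)$, and it is H\"older continuous in time, with exponent $\frac\theta2$, with values in $C^1(\bom)$.
\end{lem}
\proof
  For $\del\in[\eps,\del_0]$ and $R>0$, consider
  \[
    S:=\big\{\ov\in\X\ \big|\ N(\ov)\le\del\mbox{ and }[\Del\ov]_\infty\le R\big\}
    \qquad\mbox{and}\qquad \Phi(\ov):=L(F(\ov)),\quad\ov\in S.
  \]
  The set $S$ contains $0$, and it is convex and closed, because both functionals in its definition are built from suprema of continuous
  seminorms on $\X$. By (\ref{n2}), (\ref{l1}) and (\ref{l2}), there are $c_1\ge1$, independent of the data and of $\theta$,
  and $c_2=c_2(\theta,v_0)>0$, both independent of $\del$ and $R$, such that
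  \[
    N(\Phi(\ov))\le c_1\eps+c_1\del^\nu\qquad\mbox{and}\qquad[\Del\Phi(\ov)]_\infty\le c_2+c_1\del R
    \qquad\mbox{for all }\ov\in S.
  \]
  We choose $\del:=2c_1\eps$ and $R:=2c_2$, and take $\eps_0$ so small that $2c_1\eps_0\le\del_0$ and
  $c_1(2c_1\eps_0)^{\nu-1}\le\frac12$. Then $c_1\del\le c_1\del^{\nu-1}\le\frac12$, so that the two right-hand sides do not exceed
  $\del$ and $R$, respectively. Moreover, (\ref{n2}) bounds the right-hand side of (\ref{l3}) uniformly for $\ov\in S$.
  Therefore $\Phi(S)\subset S$, and $\Phi(S)$ is relatively compact in $\X$ by the Arzel\`a--Ascoli theorem.\abs
  If $\ov_j\to\ov$ in $S$, then the corresponding functions satisfy $b_j\to b$ in $\X$ and $g_j\to g$ in $C^0(\bom\times[0,T])$ for each $T>0$.
  Thus $F(\ov_j)\to F(\ov)$ in $C^0([0,T];W^{-1,p}(\Om))$, whence $\Phi(\ov_j)\to\Phi(\ov)$ in $C^0([0,T];L^p(\Om))$.
  By relative compactness of $\Phi(S)$, this convergence takes place in $\X$.\abs
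  So $\Phi$ is a continuous self-map, with relatively compact image, of a nonempty closed convex subset of a Fr\'echet space.
  By the Schauder--Tychonoff theorem it has a fixed point, whose regularity is provided by (\ref{l3}).
\qed

\section{Classical regularity. Proof of Theorem \ref{main}}\label{s5}
Assuming that $\eps\le\eps_0$, we let $v$ be as in Lemma \ref{fix}. The functions defined by (\ref{L}) and (\ref{ubar}) then solve the same ODE, and hence
both coincide with
\begin{equation}\label{u}
  u(t)=e^{-at}u_0+\int_0^te^{-a(t-s)}v(s)\,ds .
\end{equation}
Since $v\in\X$ and $p\ge2$, (\ref{mild}) implies that $v\in C^1([0,\infty);W^{-1,2}(\Om))$, with $v(0)=v_0$ and
\begin{equation}\label{weak}
  v_t=A\Del v+G,\qquad\mbox{where}\quad A:=\frac1{h(u,u_t)}\quad\mbox{and}\quad G:=au_t+Af(u,u_t,\na u,\na u_t).
\end{equation}
We shall use the linear Schauder theorem in the following form (\cite[Theorem IV.5.2]{LSU}): If $T>0$, if $A>0$ and $H$ belong to
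$C^{\theta,\frac\theta2}(\bom\times[0,T])$, and if $H(\cdot,0)=0$ on $\pO$, then
\begin{equation}\label{schauder}
  w_t=A\Del w+H,\qquad w|_{\pO}=0,\qquad w(\cdot,0)=0,
\end{equation}
has a solution $w\in C^{2+\theta,1+\frac\theta2}(\bom\times[0,T])$.

\begin{lem}\label{reg}
  We have $v\in C^{2,1}(\bom\times(0,\infty))$ and $u\in C^0([0,\infty);C^2(\bom))$.
\end{lem}
\proof
  Let $T>0$. By Lemma \ref{fix} and (\ref{u}), the functions $v$, $u$ and $u_t$ and their gradients lie in
  $C^{\theta,\frac\theta2}(\bom\times[0,T])$. Hence so do $A$ and $H:=tG+v$. Moreover, $A\ge\frac12$, $\na A$ is bounded, and
  $H(\cdot,0)=v_0=0$ on $\pO$. Let $w$ be the corresponding solution of (\ref{schauder}).
  By (\ref{weak}), $tv$ solves the same problem in $W^{-1,2}(\Om)$, so that $d:=tv-w$ satisfies $d(0)=0$ and
  \[
    \frac12\frac{\rm d}{{\rm d}t}\io d^2=-\io A|\na d|^2-\io d\,\na A\cdot\na d\le\frac12\|\na A\|_\infty^2\io d^2 .
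  \]
  Thus $tv=w$, which proves the first claim. Furthermore, $D^2w$ vanishes at $t=0$ and is H\"older continuous in time with exponent
  $\frac\theta2$. Consequently, with some $c>0$ depending on $w$,
  \[
    \|D^2v(t)\|_\infty=\frac1t\|D^2w(t)\|_\infty\le c\,t^{\frac\theta2-1}\qquad\mbox{for all } t\in(0,T].
  \]
  This is integrable, and therefore the second claim follows from (\ref{u}) and the inclusion $u_0\in C^2(\bom)$.
\qed
It only remains to collect what has been shown.\abs
{\sc Proof} of Theorem \ref{main}. \quad
  By Lemma \ref{reg} and the inclusion $v\in\X$, both $u$ and $u_t=v-au$ have the asserted regularity. They vanish on $\pO$ and attain the
  initial values $u_0$ and $v_0-au_0=u_{0t}$. Since $u_{tt}=v_t-au_t$, multiplying (\ref{weak}) by $h(u,u_t)$ gives the equation in (\ref{0}).
  From (\ref{n1}) we know that $h(u,u_t)\ge\frac12$ and that
  \[
    \|u(t)\|_\infty+\|u_t(t)\|_{W^{1,p}(\Om)}\le C\eps e^{-\beta t}.
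  \]
  Finally, Lemma \ref{mult} and the inequality $[\Del v]_p\le2c_1\eps$ yield $\|\na v(s)\|_\infty\le C\eps(1+s^{-\alpha_p})e^{-\beta s}$.
  As $\alpha_p<1$ and $\beta<a$, (\ref{u}) thus shows that for each $r\in[p,\infty]$,
  \[
    \|\na u(t)\|_r\le e^{-at}\|\na u_0\|_r+C\eps e^{-\beta t}\int_0^te^{-(a-\beta)(t-s)}(1+s^{-\alpha_p})\,ds
    \le\big(\|\na u_0\|_r+C\eps\big)e^{-\beta t}.
  \]
  Since $\eps\le C(\|\na u_0\|_r+\|\na u_{0t}\|_p)$, this establishes (\ref{decay}).
\qed

\end{document}
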